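\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\title{The finitistic dimension of a scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\findim}{\operatorname{fin{.}dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\pdim}{\operatorname{proj{.}dim}}
\newcommand{\Perf}{\operatorname{Perf}}
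\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\lto}{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\bfD{\mathbf D}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\e{\varepsilon}

\begin{document}

\begin{abstract}
Krause's finitistic dimension is shown to be finite for the category of
perfect complexes on any separated quasi-excellent noetherian scheme of
finite Krull dimension. For a coherent algebra over such a scheme it is
finite precisely when the small finitistic dimensions of the stalks at closed
points are bounded. Quasi-excellence cannot be omitted: an integral
noetherian scheme of dimension one is constructed whose perfect complexes
admit no finitistic generator.
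\end{abstract}


\maketitle

\section{Introduction}

The small finitistic dimension of a ring goes back to Bass \cite{Ba1960}, and
its finiteness can be read off from the category of perfect complexes. This
was shown by Krause \cite{Kr2023}, who defined a finitistic dimension for
triangulated categories. It is finite when there is a generator $G$ such that
an object $Y$ can be built from $G$ in $p$ steps as soon as $\Hom^*(G,Y)$
occupies at most $p$ consecutive degrees. Finiteness is a genuine
restriction, even for finite dimensional algebras \cite{Op2026}.

The motivation for that definition is geometric. Neeman's theorem on bounded
t-structures \cite{Ne2024} concerns noetherian schemes of finite Krull
dimension, while its analogue for rings was obtained for rings of finite
finitistic dimension. The aim in \cite{Kr2023} is to view both hypotheses as
one property of a triangulated category, but only rings are treated there.
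For a different notion of finitistic dimension, Biswas, Chen, Manali Rahul,
Parker, and Zheng prove finiteness for all finite dimensional noetherian
schemes \cite[Proposition~4.13]{BCMPZ2024}. Their notion restricts the
suspensions of $G$ that are used and not the number of steps. For Krause's
notion we know of results only for affine schemes \cite{Kr2023} and for
regular separated schemes, where there is even a strong generator
\cite{Ne2021}.

Here we answer the question whether finite Krull dimension implies finite
finitistic dimension in Krause's sense. For separated quasi-excellent schemes
it does. This covers all varieties, with arbitrary singularities, and all
separated schemes of finite type over $\bbZ$. It is a special case of a
criterion for coherent sheaves of algebras (Theorem~\ref{th:main}), which
contains both the geometric statement and Krause's theorem for finite
dimensional algebras. For noetherian schemes in general the implication
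fails, already for an integral separated scheme of dimension one
(Theorem~\ref{th:curve}). So the existence of a finitistic generator is not a
Zariski local property, and the notions from \cite{Kr2023} and
\cite{BCMPZ2024} disagree for noetherian schemes.

Both results turn on the same point. Gluing along an affine cover, as in
\cite{Ne2021}, multiplies the number of steps by a constant, whereas the
definition tolerates only an additive error. In the quasi-excellent case we
remove the factor by changing the generator: whatever can be built in $n$
steps from one perfect complex can be built from another one in a number of
steps that does not depend on $n$. This rests on work of Aoki \cite{Ao2021}
and of Dey, Lank, and Takahashi \cite{DLT2023}; the algebraic part of the
argument is given in an appendix. For the counterexample we use the
nilpotency of a Bockstein operator to show that every generator leaves a
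factor greater than one. We are concerned with finiteness only and do not
determine the value of the dimension.

\section{Growth in a triangulated category}

Let $\T$ be a triangulated category with suspension $\Si$. For classes of
objects $\X,\Y$ let $\X\diamond\Y$ consist of the direct summands of objects
$W$ that fit into an exact triangle $W'\to W\to W''\to\Si W'$ with $W'\in\X$
and $W''\in\Y$. This operation is associative \cite[\S2.2]{BV2003}. Let
$\add\X$ be the closure of $\X$ under finite direct sums and direct summands.
We put $\langle\X\rangle_0:=0$ and
\[\langle\X\rangle_n:=\add\X\diamond\cdots\diamond\add\X\qquad(n\text{ factors}).\]
Note that no suspensions are added. The objects of $\langle\X\rangle_n$ are
the direct summands of objects $W$ admitting a \emph{filtration}
$0=W_0\to W_1\to\cdots\to W_n=W$ whose successive cones are finite direct
sums of objects in $\X$. For an object $G$ set
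\[\thick^n(G):=\langle\Si^iG\mid i\in\bbZ\rangle_n.\]
We call $G$ a \emph{generator} if $\T=\bigcup_n\thick^n(G)$.

The next notions are taken from \cite[\S2]{Kr2023}. Let $\hom^p(G)$ be the
class of objects $Y$ such that $\{i\in\bbZ\mid\Hom(G,\Si^iY)\neq0\}$ is
contained in a set of $p$ consecutive integers. The object $G$ is
\emph{homologically finite} if $\T=\bigcup_p\hom^p(G)$, and it is a
\emph{finitistic generator} if moreover
\[\hom^p(G)\subseteq\thick^p(G)\quad\text{for all}\quad p\ge0.\]
The \emph{finitistic dimension} $\findim\T$ is the least $n\ge0$ such that
some finitistic generator $G$ satisfies $\Hom(G,\Si^iG)=0$ for $|i|>n$. It is
finite if and only if a finitistic generator exists.

\begin{lem}\label{le:change}
Let $G$ be a generator and $G'$ any object. There are $b,c\ge0$ such that for
all $p\ge0$
\[\hom^p(G)\subseteq\hom^{p+b}(G')\qquad\text{and}\qquad
\thick^p(G')\subseteq\thick^{cp}(G).\]
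\end{lem}
\begin{proof}
Choose $a,c$ with $G'\in\langle\Si^iG\mid -a\le i\le a\rangle_c$ and take
$b=2a$.
\end{proof}

An additive error is harmless. This is observed in the proof of
\cite[Theorem~3.1]{Kr2023}.

\begin{lem}\label{le:shift}
Let $G$ be a homologically finite generator and $m\ge0$. If
$\hom^p(G)\subseteq\thick^{p+m}(G)$ for all $p\ge0$, then $G\oplus\Si^mG$ is a
finitistic generator.
\end{lem}
\begin{proof}
Let $0\neq Y\in\hom^p(G\oplus\Si^mG)$. Some $\Hom(G,\Si^iY)$ is non-zero since
$G$ is a generator. Hence $p>m$ and
$Y\in\hom^{p-m}(G)\subseteq\thick^p(G)$.
\end{proof}

We split the search for a finitistic generator into two parts.

\begin{defn}
The category $\T$ has \emph{linear growth} if there are a homologically
finite generator $G$ and an integer $c\ge1$ such that
\[\hom^p(G)\subseteq\thick^{cp}(G)\quad\text{for all}\quad p\ge0.\]
It is \emph{compressible} if there is an integer $d\ge1$ such that for every
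object $G$ and every $n\ge0$ there exists an object $G'$ with
\[\thick^n(G)\subseteq\thick^d(G').\]
\end{defn}

By Lemma~\ref{le:change}, linear growth can be tested on any generator. A
category with a strong generator is compressible. The converse fails, since
$G'$ may depend on $n$; examples are provided by Theorem~\ref{th:main}.

\begin{prop}\label{pr:compress}
If $\T$ has linear growth and is compressible, then $\findim\T<\infty$.
\end{prop}
\begin{proof}
Let $G,c,d$ be as in the definition, and choose $G'$ with
$\thick^{cd}(G)\subseteq\thick^d(G')$. We may assume that $G$ is a direct
summand of $G'$. Then $G'$ is a generator, and it is homologically finite by
Lemma~\ref{le:change}. For $p\ge0$ and $l=\lceil p/d\rceil$ we obtain
\[\hom^p(G')\subseteq\hom^p(G)\subseteq\thick^{cdl}(G)\subseteq
\thick^{dl}(G')\subseteq\thick^{p+d}(G').\]
Now apply Lemma~\ref{le:shift}.
\end{proof}

\section{The finitistic dimension of a quasi-excellent scheme}

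Let $X$ be a separated noetherian scheme and $\A$ a \emph{coherent
$\cO_X$-algebra}, that is, a sheaf of not necessarily commutative
$\cO_X$-algebras which is coherent as an $\cO_X$-module. We work with right
modules. Tensor products, inverse images, and direct images of complexes are
always derived.

Let $\bfD(\A)$ be the derived category of complexes of $\A$-modules with
quasi-coherent cohomology. For an affine open $U$ we identify $\bfD(\A|_U)$
with the derived category of the ring $\A(U)$. The \emph{perfect} complexes
are those that are perfect over each $\A(U)$. They form the subcategory
$\Perf(\A)$ of compact objects of the compactly generated category
$\bfD(\A)$. The category $\Perf(X):=\Perf(\cO_X)$ has a generator, and for any
generator $E$ the complex $E\otimes\A$ is a generator of $\Perf(\A)$; see
\cite[Theorem~3.1.1]{BV2003} and \cite{DLM2024}. For a noetherian ring $\La$
let $\findim\La$ be the supremum of the finite projective dimensions of
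finitely generated $\La$-modules.

\begin{thm}\label{th:main}
Let $X$ be a separated noetherian scheme of finite Krull dimension and $\A$ a
coherent $\cO_X$-algebra. Consider the following conditions.
\begin{enumerate}
\item $\findim\Perf(\A)<\infty$.
\item $\Perf(\A)$ has linear growth.
\item $\sup\{\findim\A_x\mid x\in X\text{ closed}\}<\infty$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $X$ is quasi-excellent, then
$\Perf(\A)$ is compressible and all three conditions are equivalent.
\end{thm}

The Auslander--Buchsbaum formula gives $\findim\cO_{X,x}\le\dim X$. So we
have the following consequence.

\begin{cor}\label{co:main}
Let $X$ be a separated quasi-excellent noetherian scheme of finite Krull
dimension. Then $\findim\Perf(X)<\infty$.\qed
\end{cor}

We begin with two lemmas that hold for any separated noetherian scheme. Fix a
generator $E$ of $\Perf(X)$ and an affine open cover
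$X=U_1\cup\dots\cup U_r$. For each non-empty $I\subseteq\{1,\dots,r\}$ let
$j_I\colon U_I\to X$ be the inclusion of the affine scheme
$U_I=\bigcap_{i\in I}U_i$, and set
\[\La_I:=\A(U_I),\qquad B_I:=j_{I*}\cO_{U_I}.\]
Thus $j_{I*}j_I^*Y\cong B_I\otimes Y$ for $Y\in\bfD(\A)$. We write
$\overline{\langle\X\rangle}_n$ and $\Thick^n(G)$ for the analogues of
$\langle\X\rangle_n$ and $\thick^n(G)$ in which arbitrary direct sums are
allowed. If $G$ is compact, then each compact object in $\Thick^n(G)$ belongs
to $\thick^n(G)$ \cite[Proposition~2.2.4]{BV2003}. By a theorem of Neeman
\cite[Theorem~0.18]{Ne2021} there is an integer $e\ge1$ such that
\begin{equation}\label{eq:neeman}
B_I\in\overline{\langle\Si^iE\mid -e\le i\le e\rangle}_e\quad\text{for all }I.
\end{equation}

The first lemma adapts the gluing argument of \cite{Ne2021}. What matters for
us is that the factor $re$ does not depend on the objects $G_I$.

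\begin{lem}\label{le:glue}
Given objects $G_I\in\Perf(\La_I)$, there exists $G\in\Perf(\A)$ such that
for all $Y\in\Perf(\A)$ and $n\ge0$
\[j_I^*Y\in\thick^n(G_I)\text{ for all }I\quad\implies\quad
Y\in\thick^{ren}(G).\]
\end{lem}
\begin{proof}
The complexes of $\cO_X$-modules supported on $X\smallsetminus U_I$ are
generated by a perfect complex \cite[Theorem~6.8]{Ro2008}. Tensoring it with
$\A$ gives a compact object of $\bfD(\A)$ that generates the kernel of the
localisation functor $j_I^*$. By \cite[Theorem~2.1]{Ne1992} it follows that
$G_I$ is a direct summand of $j_I^*P_I$ for some $P_I\in\Perf(\A)$. Set
$G=\bigoplus_IE\otimes P_I$. From \eqref{eq:neeman} we get
$j_{I*}j_I^*P_I\cong B_I\otimes P_I\in\Thick^e(G)$. So the assumption on $Y$
implies $B_I\otimes Y\in\Thick^{en}(G)$ for all $I$. The \v Cech resolution of
$\cO_X$ exhibits $Y$ as an iterated extension of the $r$ objects
\[\bigoplus_{|I|=m}\Si^{1-m}B_I\otimes Y\qquad(1\le m\le r).\]
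Thus $Y\in\Thick^{ren}(G)$, and the assertion follows since $Y$ is compact.
\end{proof}

For $Y\in\Perf(\A)$ let $w(Y)$ be the least $p\ge0$ such that the cohomology
sheaves of $Y$ are concentrated in $p$ consecutive degrees.

\begin{lem}\label{le:width}
Let $G$ be a generator of $\Perf(\A)$. There is $b\ge0$ such that for all
$Y\in\Perf(\A)$ and $p\ge0$
\[Y\in\hom^p(G)\implies w(Y)\le p+b\qquad\text{and}\qquad
w(Y)\le p\implies Y\in\hom^{p+b}(G).\]
In particular, $G$ is homologically finite.
\end{lem}
\begin{proof}
The dual $E^\vee$ is a generator of $\Perf(X)$. By Lemma~\ref{le:change} we
may assume $G=E^\vee\otimes\A$, so that
$\Hom(G,\Si^iY)=H^i(X,E\otimes Y)$. Suppose these groups vanish for
$i\notin[u,v]$. The cohomological functor $H^*(X,-\otimes Y)$ preserves direct
sums. Thus \eqref{eq:neeman} shows that $H^i(U_I,Y)=H^i(X,B_I\otimes Y)$
vanishes for $i\notin[u-e,v+e]$. This gives the first implication. The second
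holds because $E$ has bounded Tor-amplitude and $H^i(X,-)$ vanishes on
quasi-coherent sheaves for $i\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a generator $G$ of $\Perf(\A)$, an integer $b$ as in
Lemma~\ref{le:width}, and an integer $g\ge1$ with
$j_I^*G\in\thick^g(\La_I)$ for all $I$.

We will use the following observation. A perfect complex $Y$ over a ring with
cohomology in degrees $[u,v]$ is represented by a bounded complex $P$ of
finitely generated projective modules with $P^i=0$ for $i>v$. Its part in
degrees $\le u$ is a finite projective resolution of
$C=\Coker(P^{u-1}\to P^u)$. For each module $N$ we therefore have
\begin{equation}\label{eq:ext}
\Ext^n(C,N)\cong\Hom(Y,\Si^{n-u}N)\qquad(n\ge1).
\end{equation}
For $\delta\ge0$ it follows that $\pdim C\le\delta$ if and only if $Y$ is
isomorphic to a complex of finitely generated projective modules in degrees
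$[u-\delta,v]$.

(1) $\Rightarrow$ (2) This is immediate from the definitions.

(3) $\Rightarrow$ (2) Let $\delta\ge0$ bound the numbers in (3), and let
$Y\in\Perf(\A)$ have cohomology in degrees $[u,v]$. For each closed point $x$
the stalk $Y_x$ is isomorphic to a complex of finitely generated projective
$\A_x$-modules in degrees $[u-\delta,v]$. The same holds at every point, by
localisation from a closed point in its closure. The projective dimension of
a finitely generated $\La_I$-module can be computed at the points of $U_I$.
So $j_I^*Y$ is also represented by such a complex, and therefore
\[j_I^*Y\in\thick^{w(Y)+\delta}(\La_I)\quad\text{for all }I.\]
Lemma~\ref{le:glue} provides an object $G'$, independent of $Y$, such that
$Y$ belongs to $\thick^{re(w(Y)+\delta)}(G')$. Hence
\[\hom^p(G)\subseteq\thick^{re(p+b+\delta)}(G')\quad\text{for all }p\ge1.\]
Since $\hom^0(G)=0$, Lemma~\ref{le:change} yields linear growth.

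(2) $\Rightarrow$ (3) Suppose $\hom^p(G)\subseteq\thick^{cp}(G)$ for all $p$.
Let $x$ be a closed point and $M$ a finitely generated $\A_x$-module of finite
projective dimension $n\ge1$. Let $K$ be the Koszul complex on a system of
parameters $f_1,\dots,f_t$ of $\cO_{X,x}$, and set $Y=K\otimes M$. This is a
perfect complex over $\A_x$ whose cohomology has finite length and lies in
degrees $[-t,0]$. Since $x$ is closed, the direct image $\tilde Y$ along
$\Spec\cO_{X,x}\to X$ has coherent cohomology supported at $x$, and
$\tilde Y_x\cong Y$. Thus $\tilde Y$ is perfect, and $w(\tilde Y)\le\dim X+1$.
Applying Lemma~\ref{le:width} and passing to the stalk gives
\[Y\in\thick^q(\A_x)\quad\text{for}\quad q=gc(\dim X+1+b).\]
Form $P$ and $C$ as above, with $[u,v]=[-t,0]$. Then $\Si^tC$ is the cone of
the inclusion of the $t$ terms of $P$ in degrees $>-t$. So
$C\in\thick^{q+t}(\A_x)$, and $\pdim C<q+t$ by the ghost lemma
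\cite[Lemma~3.2]{Kr2023}. On the other hand, \eqref{eq:ext} and Nakayama's
lemma give
\[\Ext^n(C,\A_x)\cong\Hom(Y,\Si^{n+t}\A_x)\cong
\frac{\Ext^n(M,\A_x)}{(f_1,\dots,f_t)\Ext^n(M,\A_x)}\neq0.\]
Thus $n<q+\dim X$, and this bound depends neither on $x$ nor on $M$.

Finally, let $X$ be quasi-excellent. Each $\Perf(\La_I)$ is compressible by
Theorem~\ref{th:affine}, say with a common constant $d$. Given $n\ge0$, choose
$G_I\in\Perf(\La_I)$ with $\thick^{gn}(\La_I)\subseteq\thick^d(G_I)$.
Lemma~\ref{le:glue} then provides $G'\in\Perf(\A)$ with
\[\thick^n(G)\subseteq\thick^{red}(G').\]
As $G$ is a generator, $\Perf(\A)$ is compressible. Now (2) $\Rightarrow$ (1)
follows from Proposition~\ref{pr:compress}.
\end{proof}

\begin{rem}
Condition (3) holds for each Azumaya algebra $\A$, since an $\A_x$-module is
projective exactly when it is projective over $\cO_{X,x}$. So
Corollary~\ref{co:main} extends to the corresponding categories of twisted
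perfect complexes. In general (3) may fail, even when $X$ is a point
\cite{Op2026}.
\end{rem}

\begin{rem}
Let $\cS\subseteq\T$ be a thick subcategory whose inclusion has a left adjoint
$L$. If $G$ is a finitistic generator of $\T$, then $LG$ is one of $\cS$,
because $\Hom(LG,Y)\cong\Hom(G,Y)$ and $LY\cong Y$ for $Y\in\cS$. So for $X$
as in Corollary~\ref{co:main}, every admissible subcategory of $\Perf(X)$ has
finite finitistic dimension.
\end{rem}

\section{A curve of infinite finitistic dimension}

We construct a noetherian scheme with infinitely many independent singular
points, in the tradition of examples by Nagata \cite[Appendix]{Na1962} and
Hochster \cite{Ho1973}. In addition, the singularities are twisted by a
negative line bundle.

Let $K=\bbQ(t_1,t_2,\dots)$ be the field of rational functions in countably
many variables, and consider $\bbP^1_K$ with affine coordinate $s$. For
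$j\ge1$ let $\ell_j$ be the section of $\cO(1)$ that equals $s-j$ in the
standard trivialisation over $\Spec K[s]$. Define an algebra
\[\B_j:=\cO\oplus\cO(-1)\]
by letting the product $\cO(-1)\otimes\cO(-1)\to\cO$ be $t_j\ell_j^2$. Using
relative spectra over $\bbP^1_K$ we set
\[X_m:=\Spec(\B_1\otimes\dots\otimes\B_m)\qquad\text{and}\qquad
X:=\varprojlim X_m.\]
The part of $X$ lying over $\Spec K[s]$ is the spectrum of
\[A:=K[s][y_1,y_2,\dots]\big/\big(y_j^2-t_j(s-j)^2\mid j\ge1\big).\]

\begin{thm}\label{th:curve}
The scheme $X$ is integral, separated, noetherian, and of Krull dimension
one. However,
\[\findim\Perf(X)=\infty.\]
\end{thm}

We check the geometric assertions first.

\begin{lem}\label{le:noeth}
The scheme $X$ is integral, separated, noetherian, and of dimension one.
\end{lem}
\begin{proof}
The morphism $X\to\bbP^1_K$ is integral and faithfully flat, and its generic
fibre is the spectrum of the field $K(s)(\sqrt{t_1},\sqrt{t_2},\dots)$. So $X$
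is integral, separated, quasi-compact, and of dimension one. We show that $A$
is noetherian; the argument for the second standard chart is the same. By
Cohen's theorem it suffices to show that each maximal ideal $\mathfrak m$ of
$A$ is finitely generated.

Let $A_m\subseteq A$ be the $K[s]$-subalgebra generated by $y_1,\dots,y_m$.
The field $L=K[s]/(\mathfrak m\cap K[s])$ is finite over $K$, so the kernel of
$K^\times/K^{\times2}\to L^\times/L^{\times2}$ is finite. The classes of the
$t_j$ in $K^\times/K^{\times2}$ are independent. Thus we can choose $m$ such
that every product of distinct $t_j$ which is a square in $L$ involves only
indices $j\le m$, and such that $\ell_j\notin\mathfrak m$ for $j>m$. Set
$\mathfrak n=\mathfrak m\cap A_m$. The field $L'=A_m/\mathfrak n$ is generated
over $L$ by square roots of some of $t_1,\dots,t_m$. By Kummer theory the
$t_j$ with $j>m$ remain independent modulo squares in $L'$. It follows that
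\[A/\mathfrak nA=L'[y_j\mid j>m]\big/\big(y_j^2-t_j\ell_j^2\mid j>m\big)\]
is a field. Hence $\mathfrak m=\mathfrak nA$ is finitely generated.
\end{proof}

Next we introduce an invariant that bounds the number of steps from below.
Let $k$ be an algebraic closure of $K$ and $D=k[\e]/(\e^2)$. For
$Z\in\Perf(D)$ the exact sequence $0\to k\to D\to k\to0$ induces a Bockstein
operator $\beta$ of degree one on $H^*(Z\otimes_Dk)$. Set
\[\nu(Z):=\min\{n\ge0\mid\beta^n=0\}.\]
This number is invariant under suspension and does not increase when one
passes to a direct summand. For an exact triangle $Z'\to Z\to Z''\to\Si Z'$
the naturality of $\beta$ gives
\begin{equation}\label{eq:subadd}
\nu(Z)\le\nu(Z')+\nu(Z'').
\end{equation}
If $Z=V\otimes_kD$ for a graded vector space $V$, with differential
$\delta_0+\e\delta_1$, then $\beta$ is the operator induced by $\delta_1$ on
$H^*(V,\delta_0)$.

For $i\ge1$ let $f\colon T_i\to\bbP^1_k$ be the double cover given by
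$\B_i\otimes_Kk$. It consists of two lines that meet over the point $z_i$ with
coordinate $s=i$. The fibre over $z_i$ yields a closed immersion
$\iota\colon\Spec D\to T_i$ with $y_i\mapsto\e$.

Let $F$ be a direct sum of suspensions of line bundles on $\bbP^1_k$. From
\eqref{eq:subadd} one gets $\nu(\iota^*Z)\le n$ for $Z\in\thick^n(f^*F)$. The
twist by $\cO(-1)$ improves this by one when $n$ is large.

\begin{lem}\label{le:bockstein}
Let $F\in\Perf(\bbP^1_k)$ be a finite direct sum of suspensions of line
bundles and of torsion sheaves whose support does not contain $z_i$. Suppose
the degrees of these line bundles lie in a set of $N\ge1$ integers. Then
\[Z\in\thick^{N+1}(f^*F)\quad\implies\quad\nu(\iota^*Z)\le N.\]
\end{lem}
\begin{proof}
We may assume that there is a filtration
$0=Z_0\to Z_1\to\dots\to Z_{N+1}=Z$ with cones $f^*F_1,\dots,f^*F_{N+1}$, where
each $F_j$ is a finite direct sum of suspensions of $F$. Consider the
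connecting morphisms
\[\partial_j\colon f^*F_j\lto\Si Z_{j-1}\lto\Si f^*F_{j-1}.\]
We have $\iota^*f^*F_j=V_j\otimes_kD$ with zero differential, where $V_j$ is
the fibre of $F_j$ at $z_i$. The torsion summands do not contribute to it.
Thus $V_j=\bigoplus_aV_{j,a}$, where $V_{j,a}$ comes from the summands that
are suspensions of $\cO(a)$.

Forming iterated mapping cones, we represent $\iota^*Z$ by the complex
$V\otimes_kD$ with $V=\bigoplus_jV_j$ and a differential
$\delta_0+\e\delta_1$ such that $\delta_0$ and $\delta_1$ map $V_j$ into
$V_1\oplus\dots\oplus V_{j-1}$. The component
$V_j\otimes_kD\to V_{j-1}\otimes_kD$ of the differential equals
$\pm\iota^*\partial_j$. Here one uses that morphisms between bounded complexes
of free modules with zero differential are just graded homomorphisms.

Consider a component $\Si^uf^*\cO(a)\to\Si^vf^*\cO(a')$ of $\partial_j$. It is
annihilated by $\iota^*$ unless $u=v$. In that case it is an element
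$(\alpha_0,\alpha_1)$ of
\[\Hom(f^*\cO(a),f^*\cO(a'))=H^0(\bbP^1_k,\cO(a'-a))\oplus
H^0(\bbP^1_k,\cO(a'-a-1)),\]
and $\iota^*$ sends it to $\alpha_0(z_i)+\e\alpha_1(z_i)$. We have
$\alpha_1=0$ unless $a'>a$. So the component $V_j\to V_{j-1}$ of $\delta_1$
strictly increases the index $a$.

Since $\delta_1$ strictly decreases $j$, the only possible non-zero component
of $\delta_1^N$ is the composite $V_{N+1}\to V_N\to\dots\to V_1$. This
composite increases $a$ strictly $N$ times, while $a$ takes at most $N$
values. Thus $\delta_1^N=0$, and therefore $\beta^N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
In view of Lemma~\ref{le:noeth} it remains to show that $\Perf(X)$ has no
finitistic generator. Suppose that $G$ is one. Perfect complexes descend along
limits of quasi-compact separated schemes with affine transition maps
\cite[Proposition~3.20]{TT1990}. So $G$ is the inverse image of some
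$G_m\in\Perf(X_m)$.

Choose square roots $\sqrt{t_j}\in k$. The assignments
$y_j\mapsto\sqrt{t_j}\,\ell_j$ for $j\le m$ define a morphism
$h\colon\bbP^1_k\to X_m$. Like every perfect complex on $\bbP^1_k$, the object
$F=h^*G_m$ is a finite direct sum of suspensions of line bundles and torsion
sheaves. Choose $i>m$ such that $z_i$ avoids the supports of these torsion
sheaves, and choose $N$ as in Lemma~\ref{le:bockstein}. Define
$\rho\colon T_i\to X$ by $y_i\mapsto y_i$ and $y_j\mapsto\sqrt{t_j}\,\ell_j$
for $j\neq i$. The composite of $\rho$ with $X\to X_m$ is $h\circ f$, so
$\rho^*G\cong f^*F$. Set $\xi=\rho\circ\iota$. Then Lemma~\ref{le:bockstein}
and \eqref{eq:subadd} give for all $l\ge1$
\begin{equation}\label{eq:upper}
Y\in\thick^{l(N+1)}(G)\quad\implies\quad\nu(\xi^*Y)\le lN.
\end{equation}

Now we produce complexes for which $\nu$ is large. Write $x=s-i$ and consider
the matrix
\[\phi=\begin{pmatrix}y_i&-t_ix\\ x&-y_i\end{pmatrix}\]
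over $A$, which satisfies $\phi^2=0$. For $n\ge1$ let $C_n$ be the complex
\[0\lto A^2\xrightarrow{\ \phi\ }A^2\xrightarrow{\ \phi\ }\cdots
\xrightarrow{\ \phi\ }A^2\lto0\]
with $n+1$ non-zero terms, and let $Y_n$ be the cone of multiplication by $x$
on $C_n$. This perfect complex is supported on the fibre of $X\to\bbP^1_K$ at
$s=i$, which is closed in $X$. So it extends by zero to an object of
$\Perf(X)$. Since $Y_n$ is quasi-isomorphic to $C_n/xC_n$, we have
$w(Y_n)\le n+1$. With $b$ as in Lemma~\ref{le:width} it follows that
\[Y_n\in\hom^{n+1+b}(G)\subseteq\thick^{n+1+b}(G).\]
The morphism $\xi$ sends $x$ to $0$ and $y_i$ to $\e$. Therefore
$\xi^*Y_n\cong\xi^*C_n\oplus\Si\xi^*C_n$, and each of the $n$ non-zero
differentials of $\xi^*C_n$ is $\e$ times an invertible matrix. Thus
$\nu(\xi^*Y_n)=n+1$.

Take $l=b+1$ and $n=lN$. Then $n+1+b=l(N+1)$, so \eqref{eq:upper} yields
$n+1\le n$. This is a contradiction.
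\end{proof}

\begin{rem}
(1) The scheme $X$ is the union of two affine open subschemes, and the perfect
complexes on each of them have finitistic dimension at most one by
\cite[Theorem~3.1]{Kr2023}. So finiteness is not a Zariski local property. The
example has the least possible dimension, because noetherian schemes of
dimension zero are affine.

(2) The finitistic dimension of $\Perf(X)$ in the sense of \cite{BCMPZ2024} is
finite by Proposition~4.13 of that paper. Also, $\Perf(X)$ has linear growth by
Theorem~\ref{th:main}. It is therefore not compressible.

(3) Each projective curve $X_m$ has a finitistic generator by
Corollary~\ref{co:main}. For $m\ge1$ the above argument shows that it cannot be
a direct sum of suspensions of line bundles coming from $\bbP^1_K$. So the
change of generator in Proposition~\ref{pr:compress} is needed already for
projective curves.
\end{rem}

\begin{appendix}
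\section{Compression for noetherian algebras}

This appendix supplies the affine input for Theorem~\ref{th:main}. For a
noetherian ring $\La$ let $\fmod\La$ be the category of finitely generated
$\La$-modules, viewed inside its bounded derived category
$\bfD^{\mathrm b}(\fmod\La)$.

\begin{thm}\label{th:affine}
Let $\La$ be a module-finite algebra over a commutative quasi-excellent ring
of finite Krull dimension. Then $\Perf(\La)$ is compressible.
\end{thm}

We need a form of strong generation in which only finitely many suspensions of
the generator are used. For commutative rings it follows from the strong
generation of module categories proved in \cite{DLT2023}. The extension to
algebras follows the method of Iyengar and Takahashi \cite{IT2016}; we give the
details.

The external input is the following statement. \emph{If $R$ is a commutative
quasi-excellent domain of finite Krull dimension, then there are $n\ge1$ and
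$0\neq h\in R$ such that $h$ annihilates $\Ext^n_R(M,N)$ for all
$M,N\in\fmod R$.} Indeed, $\bfD^{\mathrm b}(\fmod R/\mathfrak p)$ has a strong
generator for each prime $\mathfrak p$ by \cite[Main Theorem]{Ao2021}, and the
main theorem of \cite{DLT2023} then gives the annihilator.

\begin{lem}\label{le:strong}
Let $\La$ be as in Theorem~\ref{th:affine}. There are
$H\in\bfD^{\mathrm b}(\fmod\La)$ and $d\ge1$ such that
$\fmod\La\subseteq\langle H\rangle_d$.
\end{lem}
\begin{proof}
We may assume $\La\neq0$ and, by noetherian induction, that the assertion holds
for $\La/\mathfrak a$ whenever $\mathfrak a$ is a non-zero ideal. Suppose
$\mathfrak{ab}=0$ for non-zero ideals $\mathfrak a,\mathfrak b$. Each module
$M$ is an extension of the $\La/\mathfrak a$-module $M/M\mathfrak a$ and the
$\La/\mathfrak b$-module $M\mathfrak a$, and we are done.

So let $\La$ be prime. Its centre $R$ is a quasi-excellent domain of finite
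Krull dimension; choose $h$ and $n$ as above. Over the fraction field of $R$
the algebra $\La$ becomes central simple, hence separable. Clearing
denominators in a separability idempotent, we find
$\sum a_i\otimes b_i\in\La\otimes_R\La$ (the ordinary tensor product) such that
\[\sum\lambda a_i\otimes b_i=\sum a_i\otimes b_i\lambda\quad(\lambda\in\La)
\qquad\text{and}\qquad f:=\sum a_ib_i\in R\smallsetminus\{0\}.\]
There is also $0\neq g\in R$ such that multiplication by $g$ on $\La$ factors
through a free $R$-module. Then $g$ annihilates $\Ext^{\ge1}_R(P,-)$ for each
projective $\La$-module $P$. Set $z=fg^{n-1}h\neq0$.

For $M\in\fmod\La$ choose an exact sequence
\[0\lto\Omega^nM\lto P_{n-1}\lto\cdots\lto P_0\lto M\lto0\]
with finitely generated projective $\La$-modules $P_j$. It yields an exact
triangle
\[P\lto M\xrightarrow{\ \phi\ }\Si^n\Omega^nM\xrightarrow{\ \partial\ }\Si P
\quad\text{with}\quad P\in\langle\La,\Si\La,\dots,\Si^{n-1}\La\rangle_n.\]
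Dimension shifting shows that $g^{n-1}h$ annihilates
$\Ext^1_R(\Omega^{n-1}M,\Omega^nM)$. So multiplication by $g^{n-1}h$ on
$\Omega^nM$ extends to an $R$-linear map $\psi\colon P_{n-1}\to\Omega^nM$. The
map $p\mapsto\sum\psi(pa_i)b_i$ is $\La$-linear and extends multiplication by
$z$. Thus $z\phi=0$.

It follows that $\phi$ factors as
$M\xrightarrow{\eta}Q\xrightarrow{\alpha}\Si^n\Omega^nM$ with
$Q=\cone(z\colon M\to M)$. Complete $\partial\alpha$ to an exact triangle
$P\to W\to Q\to\Si P$, and choose $\gamma\colon W\to M$ such that
$(\id_P,\gamma,\alpha)$ is a morphism of triangles. Since
$\partial\alpha\eta=0$, the morphism $\eta$ lifts to $\eta'\colon M\to W$, and
then $\phi(\id_M-\gamma\eta')=0$. So $\id_M-\gamma\eta'$ factors through
$P\to M$, which in turn factors through $\gamma$. Therefore $M$ is a direct
summand of $W$.

The complex $Q$ is an extension of $H^0(Q)$ and $\Si H^{-1}(Q)$, and both
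cohomology modules are annihilated by $z$. Let $H',d'$ be given by the
induction hypothesis for $\La/z\La$. We conclude that
\[M\in\langle H\rangle_{n+2d'}\quad\text{for}\quad
H=H'\oplus\Si H'\oplus\La\oplus\Si\La\oplus\dots\oplus\Si^{n-1}\La.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
Let $H$ and $d$ be as in Lemma~\ref{le:strong}, and represent $H$ by a bounded
above complex of finitely generated projective modules. For any complex $W$ let
$\sigma W\subseteq W$ be the subcomplex formed by the terms in degrees $\ge0$.
Given $n\ge1$ we set
\[H_n:=\bigoplus_{i=0}^{n-1}\Si^{-i}H\qquad\text{and}\qquad
G_n:=\sigma H_n\in\Perf(\La).\]
We claim that $\thick^n(\La)\subseteq\thick^{4d}(G_n)$. This suffices, since
$\La$ is a generator.

First, let $Y$ be a complex of finitely generated projective modules in degrees
$[0,n-1]$. Its subcomplex of cycles and the corresponding quotient have zero
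differential, so both lie in $\langle H_n\rangle_d$. Thus
$Y\in\langle H_n\rangle_{2d}$. In the homotopy category, $Y$ is then a direct
summand of a complex $W$ that has a degreewise split filtration with $2d$
subquotients, each a finite direct sum of copies of $H_n$. Applying $\sigma$ to
this filtration shows that $\sigma W\in\langle G_n\rangle_{2d}$. Every chain map
$Y\to W$ takes values in $\sigma W$. So $Y$ is also a direct summand of
$\sigma W$, and $Y\in\thick^{2d}(G_n)$. After suspending, this applies to every
complex of finitely generated projective modules that is concentrated in $n$
consecutive degrees.

Now consider an object of $\thick^n(\La)$. It is a direct summand of a bounded
complex $W$ with a decomposition $W=W_1\oplus\dots\oplus W_n$ into finitely
generated graded free modules such that the differential maps $W_j$ into
$W_1\oplus\dots\oplus W_{j-1}$. Write $W_j^i$ for the part of $W_j$ in degree
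$i$. For $l\in\bbZ$ the graded submodule
\[V_l:=\bigoplus_{r=0}^{n-1}\;\bigoplus_{j=1}^{n-r}W_j^{ln+r}\]
is a subcomplex of $W$ concentrated in $n$ consecutive degrees. Set
$V=\bigoplus_lV_l$. The quotient $W/V$ vanishes in all degrees divisible by $n$.
So it is also a finite direct sum of complexes of finitely generated free
modules, each concentrated in $n$ consecutive degrees. By the first step $V$ and
$W/V$ belong to $\thick^{2d}(G_n)$, and therefore $W\in\thick^{4d}(G_n)$.
\end{proof}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{Ao2021} K.~Aoki, Quasiexcellence implies strong generation,
J. Reine Angew. Math. \textbf{780} (2021), 133--138.

\bibitem{Ba1960} H.~Bass, Finitistic dimension and a homological
generalization of semi-primary rings, Trans. Amer. Math. Soc. \textbf{95}
(1960), 466--488.

\bibitem{BCMPZ2024} R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker, and
J.~Zheng, Bounded $t$-structures, finitistic dimensions, and singularity
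categories of triangulated categories, arXiv:2401.00130.

\bibitem{BV2003} A.~Bondal and M.~Van den Bergh, Generators and
representability of functors in commutative and noncommutative geometry,
Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{DLM2024} T.~De Deyn, P.~Lank, and K.~Manali Rahul, Approximability and
Rouquier dimension for noncommutative algebras over schemes, arXiv:2408.04561.

\bibitem{DLT2023} S.~Dey, P.~Lank, and R.~Takahashi, Strong generation for
module categories, arXiv:2307.13675.

\bibitem{Ho1973} M.~Hochster, Non-openness of loci in Noetherian rings,
Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem{IT2016} S.~B.~Iyengar and R.~Takahashi, Annihilation of cohomology and
strong generation of module categories, Int. Math. Res. Not. IMRN (2016),
499--535.

\bibitem{Kr2023} H.~Krause, The finitistic dimension of a triangulated
category, arXiv:2307.12671.

\bibitem{Na1962} M.~Nagata, \emph{Local rings}, Interscience, New York, 1962.

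\bibitem{Ne1992} A.~Neeman, The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992),
547--566.

\bibitem{Ne2021} A.~Neeman, Strong generators in
$\mathbf D^{\mathrm{perf}}(X)$ and $\mathbf D^b_{\mathrm{coh}}(X)$,
Ann. of Math. (2) \textbf{193} (2021), 689--732; numbering as in
arXiv:1703.04484.

\bibitem{Ne2024} A.~Neeman, Bounded $t$-structures on the category of perfect
complexes, Acta Math. \textbf{233} (2024), 239--284.

\bibitem{Op2026} OpenAI, An algebra of infinite little finitistic dimension,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ro2008} R.~Rouquier, Dimensions of triangulated categories,
J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{TT1990} R.~W.~Thomason and T.~Trobaugh, Higher algebraic $K$-theory of
schemes and of derived categories, in: \emph{The Grothendieck Festschrift,
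Vol.~III}, Progr. Math. 88, Birkh\"auser, Boston, 1990, 247--435.

\end{thebibliography}

\end{document}
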